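# From entangling gates to completely chaotic circuits: Any nonzero entangling power suffices in generic dual-unitary dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dual-unitary circuit is known to be mixing for single-site observables when the entangling power $e_p(U)$ of its gate exceeds $(q^2-2)/(q^2-1)$, where $q$ is the local dimension. We show that excluding a null set of single-particle unitaries lowers this threshold to zero and extends the conclusion to all local observables. For every $q$, every dual-unitary $U$ with $e_p(U)>0$, and almost every $U'=(u_1\otimes u_2)U(v_1\otimes v_2)$, all local correlations of the translation-invariant circuit built from $U'$ decay exponentially. The circuit is also completely chaotic in the sense of Bertini, Kos and Prosen, a property usually assumed in calculations of operator entanglement and out-of-time-order correlators. For qubits we prove its analogue for any number of replicas. The null set cannot be dispensed with even at $e_p(U)=1$: we construct Bernoulli circuits that carry a three-site soliton.

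## I. Introduction

Showing that a given interacting system forgets its initial condition is among the oldest problems of statistical mechanics. It is especially hard for quantum lattice systems without disorder, where there is no ensemble to average over and infinitely many possible conservation laws must be excluded. Dual-unitary circuits [1,2] are a promising setting, because their correlations live on the light cone and are generated by finite-dimensional quantum channels. There is, however, one channel for each width of the observable, and the dimension grows exponentially with the width.

### A. Correlations beyond a single site

Aravinda, Rather and Lakshminarayan [3] related the single-site channels to the entangling power. They proved that these channels are mixing, whatever the local unitaries in

$$U'=(u_1\otimes u_2)\,U\,(v_1\otimes v_2), \tag{1}$$

if $e_p(U)>e_p^*=(q^2-2)/(q^2-1)$. They called circuits with $e_p(U)=1$ Bernoulli. On numerical grounds they suggested that $e_p(U)>0$ is enough for suitable local unitaries. Cárdenes Wuttig, Sous and Sommers [4] recently sharpened the qutrit threshold from $7/8$ to $5/6$, and left open which gates below it are mixing and which carry conserved charges. Single-site mixing is also understood for several explicit families [5,6].

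Single-site mixing does not settle the matter. Borsi and Pozsgay [7] found circuits that are mixing on single sites but have wider solitons, that is, operators which the dynamics merely translates. Solitons generate all local conserved charges of a dual-unitary circuit [8,9].

Scrambling involves a further family of transfer matrices, with $k\ge2$ replicas. Bertini, Kos and Prosen [8] called a circuit *completely chaotic* if, at every width, the two-replica matrices have no unimodular eigenvectors beyond those forced by dual-unitarity. This property is expected to be generic, and it underlies calculations of local-operator entanglement [8,10] and out-of-time-order correlators [11]. Its $k$-replica version is used by Chen and Kudler-Flam to derive free independence [12]. We know of no proof of it at all widths for translation-invariant circuits.

The closest rigorous statements about typical circuits concern other quantities. Foligno and Bertini [13] obtain the chaotic form of two-interval entanglement for almost all circuits in parametrized families. The spectral form factor is known after averaging over spatial disorder [14]. A standard route to "almost all" statements is to solve one member of a family and invoke analyticity. This route is not available for the local-unitary orbit of an arbitrary prescribed gate, which need not contain a solvable member.

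### B. The role of the entangling power

We prove that, generically, the only relevant question about $e_p(U)$ is whether it vanishes.

| | Gates | Local unitaries | Conclusion |
|---|---|---|---|
| Ref. [3] | $e_p>(q^2-2)/(q^2-1)$ | all | single-site mixing |
| Ref. [4] | $q=3$, $e_p>5/6$ | all | single-site mixing |
| This paper | any $q$, $e_p>0$ | almost all | mixing of all local observables, complete chaos |

The local unitaries are chosen once and then repeated everywhere in space and time. No average is taken and no parametrization of $U$ is needed.

### C. Structure of the paper

Section II sets up the transfer matrices and states the theorem. Section III shows that a non-decaying mode present for generic local unitaries cannot actually depend on them. Section IV excludes such modes by an induction on the width. Section V gives examples marking the limits of the theorem, and Sec. VI concludes.

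The algebraic language is that of the tensor category of a biunitary matrix, used by Banica for vertex models [15]. The structure found in Sec. IV is analogous to the free composition of Bisch and Jones [16]. Degenerating a matrix to rank one is a device familiar from Tits' work on free groups [17].

## II. Dual-unitary circuits to transfer matrices via T-dual operators

### A. Light-cone channels

Consider an infinite chain of $q$-level sites, $q\geq2$, grouped into cells $\{2i,2i+1\}$. Odd layers apply $U'$ within cells and even layers apply it between cells. Let $\mathbf U_t$ be the product of the first $t$ layers, with $t$ even. We write $\langle\cdot\rangle$ for the normalized trace and $\|a\|^2=\langle a^\dagger a\rangle$. For traceless $a,b$ supported on cells $1,\dots,m$, define

$$C_{ab}(x,t)=\langle b_x^\dagger\,\mathbf U_t\,a\,\mathbf U_t^\dagger\rangle ,$$

where $b_x$ is $b$ translated by $x$ cells.

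Let $S$ be the swap and $R=SU$. The gate $U$ is dual-unitary exactly when $R$ is *T-dual*, meaning that $R$ and its partial transpose are both unitary. In that case $e_p(U)$ is proportional to the operator entanglement of $R$ [3]. Hence $e_p(U)>0$ if and only if $R$ is not a product operator.

The swaps carry one family of particles to the right and another to the left. At each crossing the pair interacts through $SU'$. Changing basis by $v_1$ on right-movers and by $v_2$ on left-movers turns this interaction into

$$Y=(u\otimes v)R,\qquad u=v_1u_2,\quad v=v_2u_1. \tag{2}$$

If the four local unitaries are independent and Haar distributed, so are $u$ and $v$.

Let $W=\mathbb C^q$ be the space of one left-mover, and let $Y^n=Y_{1W}\cdots Y_{nW}$ describe its passage through $n$ right-movers. The channel of width $n$ is [7,18]

$$\mathcal M_n^+(z)=\tfrac1q\operatorname{tr}_W\!\big[Y^n(z\otimes\mathbb 1)(Y^{n})^\dagger\big].$$

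Its mirror image $\mathcal M_n^-$ is obtained by replacing $Y$ with $SYS$. A tilde denotes restriction to traceless operators. For $t\ge2m$,

$$\sum_x|C_{ab}(x,t)|\le 4m\,\|a\|\,\|b\|\max_{n<2m,\ \pm}\big\|(\tilde{\mathcal M}_n^\pm)^{t-n}\big\|. \tag{3}$$

This reduction is standard in substance, and the Appendix derives it.

### B. Letters, words and intertwiners

A *letter* is a T-dual unitary $X$ on $H_X\otimes W$, where $H_X$ is any finite-dimensional Hilbert space. Its blocks $X_{\alpha\beta}=\langle\alpha|X|\beta\rangle$ act on $H_X$. Unitarity of the partial transpose is equivalent to

$$\operatorname{tr}_W[X(\mathbb 1\otimes h)X^\dagger]=\operatorname{tr}(h)\,\mathbb 1\quad\text{for all }h. \tag{4}$$

Juxtaposed letters share $W$ but act on separate spaces $H$. Products and conjugates are defined by

$$(XZ)_{\alpha\beta}=\sum_\gamma X_{\alpha\gamma}\otimes Z_{\gamma\beta},\qquad \bar X_{\alpha\beta}=(X_{\beta\alpha})^*,$$

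where $*$ is entrywise complex conjugation. Both are again letters, and $\overline{XZ}=\bar Z\bar X$. Reorderings of tensor factors are left implicit. A product of letters is called a *word*. A unitary $v$ on $W$ is a letter with $H=\mathbb C$ and $\bar v=v^{-1}$. If it equals $\lambda\mathbb 1_W$, we call it a *phase*.

The transfer matrix of a letter is the contraction $\mathcal T(X)=q^{-1}\sum_\alpha X_{\alpha\alpha}$. For $|\lambda|=1$, let $\mathcal E_\lambda(X)$ be its eigenspace with eigenvalue $\lambda$. We call these eigenvectors *persistent*. They satisfy

$$\xi\in\mathcal E_\lambda(X)\iff X_{\alpha\beta}\,\xi=\lambda\,\delta_{\alpha\beta}\,\xi\quad\text{for all }\alpha,\beta. \tag{5}$$

Indeed, the vectors $X_{\alpha\alpha}\xi$ have norm at most $\|\xi\|$, so they can average to $\lambda\xi$ only if each equals $\lambda\xi$. Unitarity then forces the other blocks to annihilate $\xi$. Since $\mathcal T(XZ)=\mathcal T(ZX)$, persistent vectors are unchanged when a word is rotated cyclically.

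The intertwiners between two letters are

$$\operatorname{Hom}(Z,X)=\{z:H_Z\to H_X\;:\;X(z\otimes\mathbb 1)=(z\otimes\mathbb 1)Z\}.$$

They map $\mathcal E_\lambda(Z)$ into $\mathcal E_\lambda(X)$. By unitarity their adjoints are intertwiners too. Hence the kernel of an intertwiner carries a direct summand, and every letter is a direct sum of *irreducible* ones, for which $\operatorname{Hom}(X,X)=\mathbb C\mathbb 1$. By Eq. (5), persistent vectors correspond to summands that are phases. Vectorization gives $(X\bar Z)_{\alpha\beta}\,z=[X(z\otimes\mathbb 1)Z^\dagger]_{\alpha\beta}$, so

$$\mathcal E_\lambda(X\bar Z)=\operatorname{Hom}(\lambda Z,X). \tag{6}$$

**Definition 1 (Primitive letter).** A letter $X$ is primitive if the only persistent vectors of $X\bar X$ are the multiples of the identity.

Equivalently, the channel $\mathcal T(X\bar X)$ is mixing. A primitive letter is irreducible, and by cyclicity its conjugate is primitive.

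### C. Noncrossing pairings and the main theorem

A *balanced word* $c$ is a product of equally many factors $Y$ and $\bar Y$. Pairing each $Y$ with a $\bar Y$, and placing $\sum_i|ii\rangle$ on each pair, defines a vector in $H_c$. Let $NC(c)$ be the span of the vectors given by noncrossing pairings.

The vector $\sum_i|ii\rangle$ lies in $\mathcal E_1(Y\bar Y)$ and in $\mathcal E_1(\bar YY)$. Inserting such a pair into a word is therefore an intertwiner. So is the adjoint operation, which *contracts* an adjacent $Y$ and $\bar Y$. Repeated insertion shows that $NC(c)\subset\mathcal E_1(c)$.

The $k$-replica transfer matrix of width $n$ is [12]

$$T_n^{(k)}=\mathcal T\big((Y^n\bar Y^n)^k\big).$$

**Definition 2 ($k$-chaotic circuit).** A circuit is $k$-chaotic at width $n$ if all persistent vectors of $T^{(k)}_n$, and of its mirror image, lie in the span of the noncrossing pairings. It is $k$-chaotic if this holds for every $n$.

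For $k=1$ we have $T_n^{(1)}=\mathcal M_n^+$, and the only noncrossing pairing is the identity. For $k=2$ the noncrossing pairings are the $n+1$ universal eigenvectors of Ref. [8], so 2-chaotic means completely chaotic. At a given width, $k$-chaotic implies $j$-chaotic for $j<k$. To see this, enlarge a persistent vector by inserting pairs, and then contract them again.

**Theorem.** *Let $U$ be dual-unitary with $q\ge2$ and $e_p(U)>0$. For Haar-almost every $(u_1,u_2,v_1,v_2)$, the circuit built from $U'$ has the following properties.*

1. *For every $m$ there are $A<\infty$ and $\gamma>0$ such that, for all traceless $a,b$ on $m$ cells,*
$$\sum_x|C_{ab}(x,t)|\le A\,e^{-\gamma t}\,\|a\|\,\|b\|.$$
2. *It is completely chaotic.*
3. *If $q=2$, it is $k$-chaotic for every $k$. For general $q$, it is $k$-chaotic provided that at least one choice of local unitaries is $k$-chaotic at width one.*

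The hypothesis is necessary. If $e_p(U)=0$, then $\mathcal M_1^\pm$ are unitary conjugations and no single-site mode decays.

## III. Rigidity of the persistent modes

From now on $e_p(U)>0$. We separate the two local unitaries by writing

$$X=(u\otimes\mathbb 1)R,\qquad Y=vX,\qquad \bar Y=\bar Xv^{-1}.$$

At width one $v$ cancels, so that $T_1^{(k)}=\mathcal T((X\bar X)^k)$. We abbreviate $\mathcal M=\mathcal M_1^+$.

### A. The single-site channel

**Proposition 1.** *For almost every $u$, the letter $X$ is primitive.*

*Proof.* Let $\mathcal D$ be the set of matrices $z$ for which $R(z\otimes\mathbb 1)R^\dagger=\theta(z)\otimes\mathbb 1$ for some $\theta(z)$. It is a unital $*$-algebra, and $\theta$ is a trace-preserving $*$-homomorphism. Representations with the same character are unitarily equivalent, so $\theta(z)=u_0zu_0^\dagger$ for a fixed unitary $u_0$.

If $\mathcal D$ contained every matrix, $(u_0^\dagger\otimes\mathbb 1)R$ would act on $W$ alone and $R$ would be a product. Hence $\mathcal D$ is a proper subalgebra, and it commutes with some non-scalar matrix $d$.

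For almost every $u$, the matrix $uu_0$ has two properties. First, its eigenvalue ratios $\zeta_i/\zeta_j$ with $i\ne j$ are distinct and different from 1. Second, no off-diagonal element of $d$ vanishes in its eigenbasis. The latter holds because each such element is an analytic function of the basis, not identically zero since $d$ is not scalar.

A nonzero $z\in\operatorname{Hom}(\lambda X,X)$ lies in $\mathcal D$ and obeys $(uu_0)z(uu_0)^\dagger=\lambda z$. By the first property, $z$ is diagonal or proportional to $|i\rangle\langle j|$ with $i\neq j$. By the second, every diagonal matrix in $\mathcal D$ is scalar. This also excludes $z\propto|i\rangle\langle j|$, because $zz^\dagger\in\mathcal D$. ∎

This already proves the suggestion of Ref. [3] that positive entangling power suffices for single-site mixing.

### B. A perturbation formula

Let $\mathcal T$ be an $N\times N$ contraction depending real-analytically on an element of $\mathrm U(q)$. Let $P$ be the orthogonal projector onto the span of its unimodular eigenvectors. Such an eigenvector of a contraction is also an eigenvector of the adjoint. Thus $P$ commutes with $\mathcal T$, which is unitary on $\operatorname{ran}P$ and has spectral radius less than 1 on $\ker P$.

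The subspaces $\mathcal K_j=\ker(\mathbb 1-\mathcal T^{\dagger j}\mathcal T^j)$ decrease and obey $\mathcal K_{j+1}=\mathcal K_1\cap\mathcal T^{-1}\mathcal K_j$. They are therefore stationary from $j=N$ on, and

$$\operatorname{ran}P=\ker(\mathbb 1-\mathcal T^{\dagger N}\mathcal T^N). \tag{7}$$

The analytic matrix on the right has maximal rank on an open set of full measure. We call the points of this set *regular*, and $P$ is smooth there.

At a regular point let $\mathcal T\xi=\lambda\xi$ with $|\lambda|=1$. Differentiating $P^2=P$ and $\mathcal TP=P\mathcal T$ along any curve gives

$$\dot P\xi\in\ker P,\qquad(\lambda-\mathcal T)\dot P\xi=(\mathbb 1-P)\dot{\mathcal T}\xi. \tag{8}$$

These relations determine $\dot P\xi$, since $\lambda-\mathcal T$ is invertible on $\ker P$.

We also need a consequence of Eq. (5). If $\xi\in\mathcal E_\lambda(c)$ and $O$ is any operator on $H_c\otimes W$, then

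$$\operatorname{tr}_W(O\,c)\,\xi=\lambda\operatorname{tr}_W(O)\,\xi. \tag{9}$$

### C. Varying the unitary on the right-movers

**Proposition 2.** *For almost every $u$ and all $k$, every persistent vector of $T_1^{(k)}$ is invariant under $\pi(g)=(g\otimes g^*)^{\otimes k}$ for all $g\in\mathrm U(q)$.*

*Proof.* Fix $k$ and write $c=(X\bar X)^k$. Then

$$\mathcal T=\mathcal T(c)=\pi(u)\,\mathcal T\big((R\bar R)^k\big). \tag{10}$$

Take $u$ regular and such that $X$ is primitive, and let $\xi\in\mathcal E_\lambda(c)$. For traceless Hermitian $h$, define $\hat h$ by $\pi(e^{ish})=e^{is\hat h}$. It is the sum of $h$ over the $X$ legs and of $-h^*$ over the $\bar X$ legs. We claim that

$$\mathcal T\,\hat h\,\xi=\lambda\,\widehat{\mathcal M(h)}\,\xi. \tag{11}$$

Consider the term $h_j$ on one $X$ leg, and rotate $c$ so that this letter comes first. The other letters commute with $h_j$, so $c\,h_j=(Xh_jX^\dagger)\,c$. Equation (9) then gives $\mathcal Th_j\xi=\lambda\,\mathcal M(h)_j\,\xi$. On a $\bar X$ leg the same argument applies, with $q^{-1}\operatorname{tr}_W[\bar X(h^*\otimes\mathbb 1)\bar X^\dagger]=\mathcal M(h)^*$. Summing over the legs proves Eq. (11).

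Primitivity gives $\mathcal M^j(h)\to0$. By Eq. (11), $\mathcal T^j\hat h\xi\to0$, so $\hat h\xi\in\ker P$.

Now let $y$ be traceless and Hermitian. Put $h=y-\mathcal M(y)$ and vary $u$ along $e^{ish}u$. Then $\dot{\mathcal T}\xi=i\lambda\hat h\xi$, and Eqs. (8) and (11) give

$$(\lambda-\mathcal T)\dot P\xi=i\lambda\hat h\xi=(\lambda-\mathcal T)\,i\hat y\xi.$$

Both $\dot P\xi$ and $\hat y\xi$ lie in $\ker P$, so $\dot P\xi=i\hat y\xi$.

By Eq. (10), the space $\mathcal K_1=\ker(\mathbb 1-\mathcal T^\dagger\mathcal T)$ does not depend on $u$. It contains $\operatorname{ran}P$ for every $u$, so it also contains $\dot P\xi$. Therefore $\mathcal T$ preserves the norm of $\hat y\xi$, and Eq. (11) yields

$$\|\hat y\,\xi\|=\|\widehat{\mathcal M(y)}\,\xi\|.$$

This holds for every traceless Hermitian $y$, so it can be iterated. Since $\mathcal M^j(y)\to0$, we obtain $\hat y\xi=0$. Thus $\xi$ is invariant under $\mathrm{SU}(q)$, and scalar matrices act trivially. ∎

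### D. Varying the unitary on the left-movers

Now fix $u$. For words that depend on $v$, a superscript $\circ$ will mean "for all $v$ simultaneously":

$$\mathcal E^\circ_\lambda(c)=\bigcap_{v\in\mathrm U(q)}\mathcal E_\lambda(c(v)),$$

and likewise for $\operatorname{Hom}^\circ$.

**Proposition 3.** *Let $c$ be a balanced word. For almost every $v$, $\mathcal E_\lambda(c(v))=\mathcal E^\circ_\lambda(c)$ for all $\lambda$.*

*Proof.* Vary a regular $v$ along $e^{ish}v$, with $h$ Hermitian. Each factor $v^{\epsilon_j}$, $\epsilon_j=\pm1$, contributes one insertion of $h$. Hence

$$\dot c=i\sum_j\epsilon_j\,\big[w_j(\mathbb 1\otimes h)w_j^\dagger\big]\,c,$$

where $w_j$ is the part of $c$ to the left of the insertion. Each $w_j$ is a letter. For $\xi\in\mathcal E_\lambda(c)$, Eqs. (4) and (9) therefore give

$$\dot{\mathcal T}\xi=\frac{i\lambda}{q}\operatorname{tr}(h)\sum_j\epsilon_j\,\xi=0.$$

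By Eq. (8), $\dot PP=0$. It follows that $\dot P=\dot PP+(\dot PP)^\dagger=0$, and that $\mathcal TP$ has zero derivative as well. So $P$ and $\mathcal TP$ are locally constant on the regular set.

The equation $\mathcal T(c(v'))\xi=\lambda\xi$ thus holds for all $v'$ near $v$. By analyticity it holds on the whole connected group $\mathrm U(q)$. ∎

## IV. From a single site to arbitrary width

It remains to exclude vectors that are persistent for all $v$ at once. In this section $X_1,X_2,\dots$ are arbitrary letters independent of $v$, and each $\epsilon_i$ is $\pm1$. A letter is *turning* if it stands between $v^{\epsilon}$ and $v^{-\epsilon}$.

### A. The leading term of a cyclic word

**Proposition 4.** *Let $c=ww'$, read cyclically, where $r\geq1$ and*

$$w=X_1v^{\epsilon_1}\cdots X_rv^{\epsilon_r},\qquad w'=X_{r+1}v^{\epsilon_{r+1}}\cdots X_{2r}v^{\epsilon_{2r}}.$$

*Suppose that $X_1,\dots,X_r$ are irreducible, that no turning letter among them is a phase, and that $\operatorname{Hom}^\circ(w,w)=\mathbb C\mathbb 1$. Then $\mathcal E^\circ_\lambda(c)=0$ for all $\lambda$.*

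*Proof.* By Eq. (6), a nonzero element of $\mathcal E^\circ_\lambda(c)$ is a matrix $z$ with

$$w\,(z\otimes\mathbb 1)=\lambda\,(z\otimes\mathbb 1)\,\overline{w'}\qquad\text{for all }v. \tag{12}$$

Then $zz^\dagger\in\operatorname{Hom}^\circ(w,w)$ is a nonzero scalar, so $z$ is surjective. Put $\epsilon_0=\epsilon_{2r}$. The word $\overline{w'}$ begins with $v^{-\epsilon_0}$ and contains $r$ factors $v^{\pm1}$.

For $g,g'\in\mathrm U(q)$ and $|s|=1$, take $v=g\operatorname{diag}(s,1,\dots,1,s^{-1})\,g'^\dagger$. Then $v^{\pm1}$ is a Laurent polynomial in $s$ with leading term $s\,|e_\pm\rangle\langle f_\pm|$, where

$$e_+=g|1\rangle,\quad f_+=g'|1\rangle,\quad e_-=g'|q\rangle,\quad f_-=g|q\rangle.$$

Take the coefficient of $s^r$ in Eq. (12), and its matrix element between $\langle f_{\epsilon_0}|$ and $|f_{\epsilon_r}\rangle$. The right side vanishes because $\langle f_{\epsilon_0}|e_{-\epsilon_0}\rangle=0$. The left side gives

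$$(G_1\otimes\cdots\otimes G_r)\,z=0,\qquad G_i=\langle f_{\epsilon_{i-1}}|X_i|e_{\epsilon_i}\rangle .$$

As $z$ is surjective, the tensor product vanishes for all $g,g'$. By analyticity, one factor $G_i$ vanishes identically.

If $\epsilon_{i-1}=\epsilon_i$, the two vectors in $G_i$ are arbitrary independent unit vectors. Then $X_i=0$, which is impossible. If $\epsilon_{i-1}\ne\epsilon_i$, they form an arbitrary orthonormal pair. Then $X_i$ has the form $x\otimes\mathbb 1_W$, and by irreducibility it is a phase. This is excluded for a turning letter. ∎

### B. Irreducibility of long words

The hypothesis of Proposition 4 concerns only half of the cyclic word, which makes an induction possible.

**Proposition 5.** *Let $w=X_1v^{\epsilon_1}X_2\cdots v^{\epsilon_{n-1}}X_n$, with $X_1$ irreducible and $X_2,\dots,X_n$ primitive. Suppose that no turning letter $X_i$ with $1<i<n$ is a phase. Then $\operatorname{Hom}^\circ(w,w)=\mathbb C\mathbb 1$.*

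Appending a factor $v^{\pm1}$ to $w$ does not change $\operatorname{Hom}^\circ(w,w)$, so the same conclusion holds for $wv^{\pm1}$.

*Proof.* The case $n=1$ is the hypothesis. For $n\ge2$ write $w=X_1\mu X_n$. By Eq. (6) and cyclicity,

$$\operatorname{Hom}^\circ(w,w)=\mathcal E_1^\circ\big((X_n\bar X_n)\,\bar\mu\,(\bar X_1X_1)\,\mu\big).$$

Since $X_n$ is primitive, $X_n\bar X_n$ is the direct sum of the line spanned by the identity and of irreducible letters $B$ that are not phases. This decomposition does not depend on $v$.

For each $B$, consider the cyclic word $B\bar\mu\,(\bar X_1X_1)\mu$. Its first half is

$$B\bar\mu=B\,v^{-\epsilon_{n-1}}\bar X_{n-1}\cdots\bar X_2\,v^{-\epsilon_1}.$$

This has $n-1$ constant letters, of which the first is irreducible and the others are primitive. None of its turning letters is a phase. By induction it has only scalar self-intertwiners. Proposition 4 then shows that the summand $B$ contributes nothing.

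Every element of $\operatorname{Hom}^\circ(w,w)$ therefore has the form $z'\otimes\mathbb 1$, with the identity on $H_{X_n}$. It follows that $z'\in\operatorname{Hom}^\circ(X_1\mu,X_1\mu)$, and $z'$ is scalar by induction. ∎

### C. Any number of replicas

**Proposition 6.** *Fix $u$, and suppose that all persistent vectors of $(X\bar X)^k$ lie in the span of the noncrossing pairings. Let $c$ be a balanced word with at most $2k$ changes between $Y$ and $\bar Y$, counted cyclically. Then $\mathcal E^\circ_\lambda(c)\subset NC(c)$ for all $\lambda$.*

*Proof.* As noted after Definition 2, the hypothesis holds for all $j\le k$. We first draw two consequences from it. For an alternating product $Z$ of $\ell$ letters $X,\bar X$, let $J(Z)$ be the summand on which all $\ell-1$ internal contractions vanish.

(a) *If $\ell$ is even and $\ell\le2k$, then $J(Z)$ contains no phase.* A persistent vector of $Z$ is a combination of noncrossing pairings. Each of these has an adjacent pair and is therefore orthogonal to $J(Z)$.

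(b) *If $\ell\le k$ and $J(Z)\neq0$, then $J(Z)$ is primitive.* An element of $\operatorname{Hom}(\lambda J,J)$, extended by zero, is a persistent vector of the alternating word $Z\bar Z$. It is thus a combination of noncrossing pairings. Viewed as operators on $H_Z$, all of these except the identity contract two adjacent inputs, and so vanish on $J(Z)$.

We now use induction on the length of $c$, the empty word being trivial. Distinct spaces $\mathcal E_\lambda$ are orthogonal, and $NC(c)\subset\mathcal E_1^\circ(c)$. It is therefore enough to show that any $\xi\in\mathcal E_\lambda^\circ(c)$ orthogonal to $NC(c)$ vanishes.

Contract a cyclically adjacent $Y$ and $\bar Y$ in $\xi$. The shorter word $c'$ still has at most $2k$ changes. The contracted vector lies in $\mathcal E^\circ_\lambda(c')$ and is orthogonal to $NC(c')$, so it is zero by induction. Thus all adjacent contractions annihilate $\xi$.

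If $c$ is alternating, the hypothesis gives $\xi=0$. Otherwise, cut $c$ at every junction $YY$ or $\bar Y\bar Y$. The factors $v^{\pm1}$ survive only at these junctions, so up to rotation

$$c=Z_1v^{\epsilon_1}\cdots Z_{2r}v^{\epsilon_{2r}},$$

where $Z_i$ is alternating of length $\ell_i$. The number of blocks is even because $\sum_i\epsilon_i=0$. The vector $\xi$ lies in the summand obtained by replacing each $Z_i$ with $J(Z_i)$.

Counting changes gives

$$\sum_i(\ell_i-1)\le2k.$$

A block is turning exactly when $\ell_i$ is even. In that case $\ell_i\le2k$, so (a) applies.

The same inequality allows at most two blocks with $\ell_i>k$. If there is one, label it $Z_1$. If there are two, one of the two cyclic distances between them is at least $r$, and we start the labeling at the beginning of that arc. In every case $\ell_2,\dots,\ell_r\le k$, so (b) applies to these blocks.

Decompose $J(Z_1)$ into irreducible letters. For each of them, Proposition 5 applies to the first half of the cyclic word. Proposition 4 then shows that the corresponding component of $\xi$ vanishes. ∎

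### D. Proof of the theorem

Take $u$ in the full-measure set of Proposition 2. By Schur–Weyl duality, the $\pi$-invariant vectors are spanned by the $k!$ pairings. The hypothesis of Proposition 6 then holds in each of three cases.

- If $k\le2$, every pairing of $(X\bar X)^k$ is noncrossing.
- If $q=2$, the noncrossing pairings span all invariant vectors. This is the theorem that noncrossing valence bonds form a basis of the singlets of $2k$ spins $\tfrac12$ [19].
- Suppose the hypothesis holds for some $u'$. By Eq. (10), a $\pi$-invariant persistent vector at $u$ is also persistent at $u'$, so it lies in the noncrossing span.

The word $(Y^n\bar Y^n)^k$ has $2k$ changes. Propositions 3 and 6 show that, for almost every $v$, the matrix $T_n^{(k)}$ has no persistent vectors outside the noncrossing span.

By Eq. (7), the pairs $(u,v)$ for which this fails are defined by the vanishing of minors. They form a real algebraic set, which has measure zero by Fubini's theorem. The same reasoning applies to the mirror gate $SYS=(v\otimes u)SRS$. A countable union over $n$ and $k$ proves parts 2 and 3.

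The case $k=1$ says that every $\tilde{\mathcal M}_n^\pm$ has spectral radius less than 1. Equation (3) then gives part 1. ∎

Part 1 excludes solitons of every width. It also makes the autocorrelation per cell of any extensive observable $\sum_xe^{i\kappa x}a_x$ decay, so no such observable is conserved.

## V. Exceptional circuits

### A. From cat maps: A Bernoulli circuit with a soliton

Let $\omega=e^{2\pi i/q}$. The coupled cat map of Ref. [3],

$$\langle k\alpha|U_C|j\beta\rangle=\tfrac1q\,\omega^{-k\alpha-2j\beta+k\beta+j\alpha},$$

has $e_p(U_C)=1$ for every odd $q$. Let $F_{jk}=\omega^{jk}/\sqrt q$ be the Fourier gate, and define Weyl operators by $\sigma_{x,p}|j\rangle=\omega^{pj}|j+x\rangle$.

**Proposition 7.** *For every odd $q\geq3$, the Bernoulli circuit built from $U'=(F\otimes\mathbb 1)U_C$ has the three-site soliton $\sigma_{1,1}\otimes\sigma_{1,2}\otimes\sigma_{1,-1}$.*

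*Proof.* With $D|j\beta\rangle=\omega^{j\beta}|j\beta\rangle$, we have

$$Y=SU'=(\mathbb 1\otimes F)\,D^{-1}(F\otimes F)\,D^{-2}.$$

Up to phases, conjugation by $F$ acts on Weyl labels as $(x,p)\mapsto(-p,x)$. Conjugation by $D$ acts as $(x,p;x',p')\mapsto(x,p+x';x',p'+x)$. Composing these, $Y$ acts as

$$(x,p;\,x',p')\mapsto(2x'-p,\;p'-x;\;\,x'-p,\;2x-p').$$

In particular, $(1,1;1,2)\mapsto(1,1;0,0)$ and $(1,-1;0,0)\mapsto(1,-1;1,2)$. Restoring the swaps, one layer therefore gives, up to a phase,

$$(\sigma_{1,1}\otimes\sigma_{1,2})\otimes(\sigma_{1,-1}\otimes\mathbb 1)\;\mapsto\;(\mathbb 1\otimes\sigma_{1,1})\otimes(\sigma_{1,2}\otimes\sigma_{1,-1}).$$

The operator has moved one site to the right, and the next layer meets it in the same alignment. ∎

In these dimensions, no threshold on $e_p$ can guarantee mixing of all local observables for all local unitaries. The example is consistent with the vanishing of one- and two-site correlations found in Ref. [3]. It shows that this vanishing does not extend to all widths, contrary to a remark in Sec. II A of Ref. [7].

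### B. From diagonal unitaries: An obstruction at three replicas

If $R$ is diagonal, then $X=\sum_\alpha g_\alpha\otimes|\alpha\rangle\langle\alpha|$ with unitary $g_\alpha$, and

$$T_1^{(k)}=\frac1q\sum_\alpha(g_\alpha\otimes g_\alpha^*)^{\otimes k}.$$

This matrix fixes all $k!$ pairings. For $k=3$ and $q\ge3$ the six pairings are linearly independent, and only five of them are noncrossing. No choice of local unitaries makes these circuits 3-chaotic. For $q\ge3$, two replicas is therefore the most that positive entangling power alone can guarantee.

## VI. Summary and discussions

Every entangling dual-unitary gate, dressed with almost any local unitaries, produces a translation-invariant circuit that is exponentially mixing for all local observables and completely chaotic. This supplies the spectral assumption of Refs. [8,10,11], and for qubits that of Ref. [12]. Other conjectures made in those works are not addressed here.

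The exceptional local unitaries lie in a countable union of proper algebraic sets. Arbitrarily weak single-particle fields can therefore destroy all the solitons of any entangling dual-unitary circuit at once.

The proof gives no lower bound on the rate $\gamma$, which may depend on the width of the observables. It would be valuable to know whether the channels have a gap uniform in the width, and whether the entangling power controls its typical size. An almost-everywhere statement also does not decide a prescribed lower-dimensional family, such as the clean self-dual kicked Ising chain. Finally, for $q\ge3$ and $k\ge3$ the theorem reduces generic $k$-chaos to a finite calculation at width one. Which gates pass this test for every $k$ remains open.

## Appendix: Correlations between extended operators

We derive Eq. (3) for $t\ge2m$. Label each particle by its initial cell. Right-mover $i$ meets left-mover $j$ in layer $j-i+1$. Apart from the swaps, $\mathbf U_t$ is thus the time-ordered product of the gates $Y_{ij}$ with $0\le j-i<t$.

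The operator $a$ acts on particles $1,\dots,m$ of each kind. With $p=x-t/2$, the operator $b_x$ acts on right-movers $p+1,\dots,p+m$ and on left-movers $p+t+1,\dots,p+t+m$.

Suppose first that $|x|\le t/2$. By unitarity, gates outside the future of $a$ or outside the past of $b_x$ cancel. The remaining gates lie in the rectangle

$$p+1\le i\le m,\qquad 1\le j\le p+t+m.$$

It has $n=m-p$ right-movers and $n'=m+p+t$ left-movers, so that $n+n'=t+2m$.

Two corners of the rectangle are missing. The corner $j<i$ involves only the particles of $a$, and the corner $j-i\ge t$ only those of $b_x$. We fill them in and compensate by conjugating $a$ and $b_x$. This gives

$$C_{ab}(x,t)=\langle\tilde b^\dagger\,Q\,\tilde a\,Q^\dagger\rangle,$$

where $Q$ is the full rectangle. The operators $\tilde a,\tilde b$ are traceless, act on the same sets of particles as before, and have unchanged norms.

If $n,n'\ge2m$, split the right-movers into $V_1=\{1,\dots,m\}$ and the rest, $V_2$. Split the left-movers into $W_1$ and $W_2$ in the same way. Then $Q=Q_{22}Q_{12}Q_{21}Q_{11}$, where $Q_{\alpha\beta}$ is T-dual on $V_\alpha\otimes W_\beta$. Absorb $Q_{11}$ into $\tilde a$, which acts on $V_1W_1$, and $Q_{22}$ into $\tilde b$, which acts on $V_2W_2$. Applying Eq. (4) to $Q_{21}$ and its mirror image to $Q_{12}$, the partial trace over $V_1W_1$ gives $\operatorname{tr}(\tilde a)\mathbb 1=0$. The correlation vanishes.

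If $n<2m$, then $n'>2m$. The middle $n'-2m=t-n$ left-movers carry neither operator, and tracing out each of them applies $\mathcal M_n^+$. Hence

$$C_{ab}(x,t)=\big\langle b'^\dagger\,(\mathcal M_n^+)^{t-n}(a')\big\rangle.$$

Here $a'$ and $b'$ are obtained from $\tilde a$ and $\tilde b$ by unitary conjugations and normalized partial traces. They are traceless, with $\|a'\|\le\|a\|$ and $\|b'\|\le\|b\|$. The case $n'<2m$ is the mirror image.

If $t/2<|x|<t/2+m$, enlarge both windows to $m'=m+|x|-t/2<2m$ cells, so that their displacement becomes exactly $\pm t/2$. The same channel formula then holds with width $m'$. If $|x|\ge t/2+m$, the correlation vanishes by causality.

Only the values $t/2-m<|x|<t/2+m$ contribute. There are fewer than $4m$ of them, which proves Eq. (3).

## References

[1] B. Bertini, P. Kos and T. Prosen, Phys. Rev. Lett. **123**, 210601 (2019).

[2] B. Bertini, P. W. Claeys and T. Prosen, Rev. Mod. Phys. **98**, 025001 (2026).

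[3] S. Aravinda, S. A. Rather and A. Lakshminarayan, Phys. Rev. Research **3**, 043034 (2021); arXiv:2101.04580.

[4] M. Cárdenes Wuttig, J. Sous and G. M. Sommers, *All gates in the two-qutrit dual-unitary hierarchy*, arXiv:2612.13676.

[5] P. W. Claeys and A. Lamacraft, Phys. Rev. Lett. **126**, 100603 (2021).

[6] S. Singh, N. Datta and I. Nechita, *Ergodic theory of diagonal orthogonal covariant quantum channels*, arXiv:2206.01145.

[7] M. Borsi and B. Pozsgay, Phys. Rev. B **106**, 014302 (2022); arXiv:2201.07768.

[8] B. Bertini, P. Kos and T. Prosen, SciPost Phys. **8**, 067 (2020).

[9] T. Holden-Dye, L. Masanes and A. Pal, Quantum **9**, 1615 (2025).

[10] B. Bertini, *Non-equilibrium quantum many-body physics with quantum circuits*, arXiv:2601.22375.

[11] P. W. Claeys and A. Lamacraft, Phys. Rev. Research **2**, 033032 (2020).

[12] H. J. Chen and J. Kudler-Flam, *Free independence and the noncrossing partition lattice in dual-unitary quantum circuits*, arXiv:2409.17226.

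[13] A. Foligno and B. Bertini, Quantum **9**, 1678 (2025).

[14] B. Bertini, P. Kos and T. Prosen, Commun. Math. Phys. **387**, 597 (2021).

[15] T. Banica, *Hopf algebras and subfactors associated to vertex models*, arXiv:math/9804016.

[16] D. Bisch and V. F. R. Jones, Invent. Math. **128**, 89 (1997).

[17] J. Tits, J. Algebra **20**, 250 (1972).

[18] S. Gopalakrishnan and A. Lamacraft, Phys. Rev. B **100**, 064309 (2019).

[19] G. Rumer, E. Teller and H. Weyl, Nachr. Ges. Wiss. Göttingen, Math.-Phys. Kl., 499 (1932).
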